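# Sparse parity checks on channels with memory: the optimal gap to capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how closely low-density parity-check codes of check degree $K$ can approach the uniform-input information rate of a binary-input finite-state channel. The smallest gap is $(\theta+o(1))^K$, where $\theta$ is an infimum of multi-spin overlaps of the channel, and it is attained with linear-time decoding. We evaluate $\theta$ for non-inverting Gilbert–Elliott channels and find that random ensembles are exponentially suboptimal when the memory oscillates. The gap vanishes at finite $K$ if and only if one of the overlaps is zero. This happens on some Gilbert–Elliott channels, and in general it is undecidable.

## Introduction

On a fading radio link or a recording medium, an error at one instant changes the odds of an error at the next. Finite-state channels describe this through a hidden state, the simplest example being the Gilbert–Elliott channel (GEC). A receiver that tracks the state can support a higher rate than one that ignores it [1]. With low-density parity-check (LDPC) codes, the cost of a decoding iteration grows with the check degree $K$. One would therefore like to know the best rate available at a given $K$.

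Neri and Skantzos [2] used the replica method to derive density evolution (DE) equations for regular codes on symmetric and asymmetric two-state channels, and computed their thresholds. DE had been established earlier for intersymbol interference [3] and for the GEC [4], and the replica analysis was later extended to general Markov channels [5]. These works evaluate random ensembles, whose checks are placed without regard to the channel. They do not say how good a code of given degree can be.

On the binary symmetric channel, Gallager proved that bounded check degree keeps the rate away from capacity [6]. This was extended to memoryless symmetric channels [7], where the degree must grow as the logarithm of the inverse gap [8,9]. The closest work to ours is that of Grover and Chaturvedi [10], who gave converse bounds for Markov channels that are binary symmetric in each state. We know of no construction matching such bounds, and no characterisation of the channels with memory on which Gallager's conclusion holds. Coupled MacKay–Neal codes reach the information rate of erasure channels with memory [11] and of symmetric Markov noise [12] with bounded degrees, but they use punctured variables. Reed–Muller codes reach it on a broad class of finite-state channels [13], but they are not sparse.

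Our construction builds every check from shifted copies of one pattern of positions, chosen to suit the channel. This amounts to a rate-one precoder, a familiar device in turbo equalisation [14]. We combine it with spatial coupling [15], previously applied to channels with memory in [11,12,16], and with the potential method of [17]. The main new estimate controls how the channel estimator responds to weak information from the code. It needs no assumption of filter stability.

In this letter we find the exact exponential rate at which the optimal gap closes, for every irreducible aperiodic finite-state channel. We also determine when the gap closes at finite degree. The derivations do not use replicas.

## Definitions

The channel maps spins $\sigma_t\in\{-1,1\}$ to outputs $\rho_t$ through a kernel $P(\rho_t,s_t|\sigma_t,s_{t-1})$, with states in a finite set $\mathcal S$. Outputs may be discrete or real. In the latter case, sums over outputs are integrals and statements about all outputs hold almost everywhere.

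All averages refer to independent uniform inputs. The states then form a Markov chain with transition matrix $\mathcal W$. We assume it irreducible and aperiodic, start it from its stationary law $\pi$, and extend the process to all $t\in\mathbb Z$. Finite windows of the process become independent in total variation as their distances grow, a property we call mixing. The model includes the Markov-modulated channels of [2] and intersymbol interference with Gaussian noise.

Entropies are in bits. By subadditivity,
$$h=\lim_{n\to\infty}\tfrac1nH(\sigma_1^n|\rho_1^n)=\inf_n\tfrac1nH(\sigma_1^n|\rho_1^n).$$
The uniform-input information rate is $I_{\rm s}=1-h$. We assume $0<h<1$.

Each row of a parity-check matrix is a set $A$ of positions and fixes the product $\sigma_A=\prod_{t\in A}\sigma_t$. There are no punctured variables. As in [3], we transmit a uniformly random coset known to the receiver. Equivalently, the input is uniform and the receiver is told the syndrome. We study
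$$\delta(K)=I_{\rm s}-\sup R, \tag{1}$$
where $R$ ranges over the rates achievable with vanishing block error probability by codes whose rows have weight at most $K$.

We call the noise *additive* if $\rho_t=\sigma_tz_t$ with $(z,s)$ independent of the input, as on the GEC. All cosets then perform alike and $I_{\rm s}$ is the Shannon capacity, so (1) is the gap to capacity of ordinary linear codes.

A *pattern* is a finite nonempty set $A\subset\mathbb Z$. Translate it so that $\min A=0$, let $a=\max A$, and put
$$m_A^{(d)}=\mathbb E\big[\sigma_A\,\big|\,\rho_{-d}^{\,a+d},\,s_{-d-1},\,s_{a+d}\big],\qquad q_A(d)=\mathbb E\big(m_A^{(d)}\big)^2 .$$
By the Markov property, $m_A^{(d)}$ is unchanged if we also reveal all outputs and states beyond the window. It is therefore a reverse martingale in $d$. Its limit is $m_A=\mathbb E[\sigma_A|\mathcal T]$, where the shift-invariant $\sigma$-field $\mathcal T$ is the intersection over $d$ of those generated by all outputs and by $\{s_t:|t|\ge d\}$. We define the *overlap* of $A$ and the *channel exponent* by
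$$q_A=\mathbb E\,m_A^2=\inf_d q_A(d),\qquad \theta=\inf_A\,q_A^{1/|A|}. \tag{2}$$
Thus $q_A$ is the Edwards–Anderson parameter of $\sigma_A$ before any code is imposed. We need four of its properties.

**(a)** *If $A\subset[1,n]$, the mean squared magnetisation of $\sigma_A$ given $(\rho_1^n,s_0,s_n)$ is at least $q_A$. Moreover $q_A<1$.*

Revealing all outputs and states beyond this window changes nothing, and the resulting $\sigma$-field contains $\mathcal T$. If $q_A=1$, these data determine every translate of $\sigma_A$ inside $[1,n]$. They then determine $\sigma_1^n$ up to $a$ bits, which gives $h=0$.

**(b)** *If $A$ is a union of translates of fixed patterns $B_1,\dots,B_j$ whose mutual distances diverge, then $\liminf q_A\ge\prod_iq_{B_i}$.*

Let $\varphi$ be the product of the translated $m_{B_i}$. Cauchy–Schwarz gives $(\mathbb E\,\sigma_A\varphi)^2\le q_A\,\mathbb E\varphi^2$. Approximating each $m_{B_i}$ by $m_{B_i}^{(d)}$ and using mixing, both averages tend to $\prod_iq_{B_i}$.

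**(c)** *For additive noise, $q_A=(\mathbb Ez_A)^2$ and $q_A(d)$ converges exponentially.*

Here $\rho$ is independent of $(z,s)$, so $m_A^{(d)}=\rho_A\,\mathbb E[z_A|s_{-d-1},s_{a+d}]$. The powers $\mathcal W^d$ converge exponentially.

**(d)** *On any channel, $q_A=0$ implies that $q_A(d)$ decays exponentially.*

Put $T_\rho(s,s')=\frac12\sum_\sigma P(\rho,s'|\sigma,s)$ and $\|V\|=\sum_{s,s'}\pi(s)|V(s,s')|$. Define the seminorms
$$N_d(V)=\sum\|T_{\rho_1}\cdots T_{\rho_d}\,V\,T_{\rho'_1}\cdots T_{\rho'_d}\|,$$
summed over both output strings. They are nonincreasing in $d$, because $\sum_\rho T_\rho=\mathcal W$ is stochastic and fixes $\pi$. The matrices with $N_d(V)\to0$ form a linear space $\mathcal V$, invariant under $V\mapsto T_\rho VT_{\rho'}$. As $\mathcal V$ has finite dimension, $N_{d_0}\le\frac12\|\cdot\|$ on $\mathcal V$ for some $d_0$. Invariance then gives $N_{d+d_0}\le\frac12N_d$ on $\mathcal V$. (A similar step is used for quantum trajectories in [18].)

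Now $q_A(d)\le\mathbb E|m_A^{(d)}|=\sum_uN_d(V_u)$, where
$$V_u(s,s')=\mathbb E\big[\sigma_A\mathbf 1\{\rho_0^a=u,\ s_a=s'\}\,\big|\,s_{-1}=s\big].$$
If $q_A=0$, this sum tends to zero. Hence every $V_u$ lies in $\mathcal V$, and the claim follows.

Finally, a spin of magnetisation $m$ has entropy
$$1-\sum_{\nu\ge1}\gamma_\nu m^{2\nu},\qquad \gamma_\nu=\frac1{2\nu(2\nu-1)\ln2},\qquad\sum_\nu\gamma_\nu=1. \tag{3}$$

## Density Evolution Equations

Fix a pattern $A$ and write $q=q_A$. In this section we construct codes of check degree $k|A|$ whose gap is at most $(q+o(1))^k$, and zero for large $k$ if $q=0$.

### The ensemble

Introduce the spins $\tau_t=\sigma_{A+t}$. The map from $\sigma_1^{n+a}$ to $(\sigma_1^a,\tau_1^n)$ is a bijection. We impose $a$ checks of weight one on $\sigma_1^a$. Every other check is a product of at most $k$ of the $\tau_t$, so it has weight at most $k|A|$ in the transmitted spins.

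Cut the sequence $\tau$ into blocks of length $\ell$, and attach to each block the $\ell+a$ outputs at the positions it involves. For one block, write $\boldsymbol\tau$ and $\boldsymbol\rho$ for its spins and outputs, and put $h_\ell=H(\boldsymbol\tau|\boldsymbol\rho)/\ell$. Then $\limsup_\ell h_\ell\le h$.

Take a rational $\alpha\in(h,1)$, and put $C=\alpha k$ and $c=\lfloor C\rfloor$. We take $k$ large enough that $c\ge5$, and $\ell\alpha$ an integer. Each spin receives $c$ or $c+1$ sockets, with $\ell C$ sockets per block, arranged identically in all blocks.

The blocks are coupled as in [15,17]. Each position $i\in\mathbb Z$ carries $N$ blocks and $N\ell\alpha$ checks with $k$ sockets each. At each position, the spin sockets and the check sockets are each split at random into $w$ equal groups, labelled $u=0,\dots,w-1$. Spin group $u$ at $i$ is matched at random to check group $u$ at $i+u$. Blocks outside $1\le i\le L$ are deleted, which is equivalent to making them known. As $N\to\infty$, the rate is at least $1-\alpha(1+(w-1)/L)$.

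The decoder runs belief propagation with each block as a single node, ignoring correlations between blocks, as is also done in [13]. A block computes its messages by the forward–backward algorithm on the trellis formed by $s_t$ and the last $a$ inputs.

A *density* $x$ is a probability law on $[0,1]$. To observe a spin through $x$ is to draw $m$ from $x$, and to reveal $m$ together with a copy of the spin flipped with probability $(1-m)/2$. The perfect density is $\Delta_1$ and the useless one is $\Delta_0$, the point masses at $1$ and $0$. We write $x\succeq x'$ if $x'$ is degraded with respect to $x$. This order is preserved by mixtures and weak limits, monotone sequences converge, and the moments $M_\nu(x)=\int m^{2\nu}dx$ are monotone [17,19].

A check maps $y$ to $\hat f(y)$, the law of a product of $k-1$ independent samples of $y$. Thus $M_\nu(\hat f(y))=M_\nu(y)^{k-1}$. For a block, give each socket $e$ an independent observation $O_e$ of its spin through $x$. Let $y_e$ be the law of the absolute magnetisation of that spin given $\boldsymbol\rho$ and the other observations $O_{\setminus e}$. Let $f(x)$ be the average of $y_e$ over the sockets. Both maps are monotone and weakly continuous. The DE equations are
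$$x_j=\hat f(\bar y_j),\quad y_i=f(\bar x_i),\qquad \bar y_j=\frac1w\sum_{u=0}^{w-1}y_{j-u},\quad \bar x_i=\frac1w\sum_{u=0}^{w-1}x_{i+u}. \tag{4}$$
The iteration starts from $y_i=\Delta_0$ for $1\le i\le L$, and $y_i=\Delta_1$ is held fixed elsewhere.

Their validity follows from the usual local argument [3,19]. For a fixed number of iterations and $N\to\infty$, the neighbourhood determining a message is a tree with probability tending to one. Its blocks lie at diverging distances along the channel, so they become independent by mixing. On such a tree the decoder computes exact marginals. A syndrome bit is the target spin multiplied by an independent parity, so check messages are symmetric observations even on an asymmetric channel. Two random neighbourhoods are also asymptotically independent. Hence the fraction of wrong decisions converges in probability to the value predicted by (4).

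### The potential

Define
$$J(x)=\sum_\nu\gamma_\nu M_\nu(x),\qquad\langle x,y\rangle=\sum_\nu\gamma_\nu M_\nu(x)M_\nu(y),\qquad \iota(x)=\tfrac1\ell I(\boldsymbol\tau;O|\boldsymbol\rho).$$
If socket $e$ is observed through $x_e$, then (3) gives
$$I(\boldsymbol\tau;O_e|\boldsymbol\rho,O_{\setminus e})=J(x_e)-\langle y_e,x_e\rangle. \tag{5}$$
The observations are independent given $\boldsymbol\tau$, so the information carried by one of them decreases as others are revealed. The chain rule then yields
$$C\,[J(x)-\langle f(x),x\rangle]\le\iota(x)\le C\,J(x). \tag{6}$$
The first inequality also appears in [12].

Put $F(x)=J(x)-\iota(x)/C$. The information $I(\boldsymbol\tau;O|\boldsymbol\rho)$ is affine in the density of each socket. Along $x_v=x'+v(x-x')$, eq. (5) therefore gives
$$\frac{d}{dv}F(x_v)=\langle f(x_v),x-x'\rangle. \tag{7}$$
With $G(y)=k^{-1}\sum_\nu\gamma_\nu M_\nu(y)^k$, we set
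$$\Phi(x,y)=F(x)+G(y)-\langle x,y\rangle,\qquad D(x,y)=C\,[\Phi(\Delta_1,\Delta_1)-\Phi(x,y)].$$

We claim that *(4) converges to $\Delta_1$ at every position, for every $L$, if $D(x,y)>C/w$ at every imperfect fixed point $x=\hat f(y)$, $y=f(x)$.* The proof is a form of the shift argument of [17].

By monotonicity it suffices to treat $L=\infty$. The iterates improve with time and converge to a profile with $y_i\succeq y_{i+1}$. As $i\to+\infty$, this profile tends to a fixed point $(x,y)$. Since $y_i\succeq f(\bar x_i)$ for all $i\in\mathbb Z$, eq. (7) and the convexity of $M\mapsto M^k$ give
$$F(\bar x_i)-F(\bar x_{i+1})\le\langle y_i,\bar x_i-\bar x_{i+1}\rangle,\qquad G(\bar y_j)-G(\bar y_{j+1})\le\langle x_j,\bar y_j-\bar y_{j+1}\rangle .$$
Sum over all positions. After rearranging the first sum, the right-hand sides add up to
$$\sum_j\big[\langle\bar y_j,x_j-x_{j+1}\rangle+\langle x_j,\bar y_j-\bar y_{j+1}\rangle\big]=1-\langle x,y\rangle+\sum_j\langle x_j-x_{j+1},\bar y_j-\bar y_{j+1}\rangle .$$
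The moments of $\bar y_j-\bar y_{j+1}=(y_{j-w+1}-y_{j+1})/w$ lie in $[0,1/w]$, so the last sum is at most $1/w$. Hence $D(x,y)\le C/w$. The limit $(x,y)$ must then be perfect, and so must the whole profile.

### Response to weak information

We next show that little information from the code can raise the overlap only a little, uniformly in $\ell$ and $C$. For all integers $d\ge0$ and $\Lambda\ge1$,
$$M_1(f(x))\le q_A(d)+\frac{2d+a}{\Lambda}+4\Lambda\,\iota(x). \tag{8}$$

To prove this, choose a uniformly random translate of the grid $\Lambda\mathbb Z$. Let $\mathcal G$ consist of the grid, the states at grid times, and all outputs on $\mathbb Z$. Given $\mathcal G$, the input segments between successive grid times are independent. The observations depend on the process only through $\boldsymbol\tau$, and $\mathcal G$ contains $\boldsymbol\rho$. Therefore
$$\sum_{\rm segments}I(\sigma_{\rm segment};O|\mathcal G)\le I(\sigma;O|\mathcal G)\le\ell\,\iota(x).$$

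Call $t$ *good* if no grid time lies in $[t-d,\,t+a+d-1]$. This fails with probability at most $(2d+a)/\Lambda$. Put $m_t=\mathbb E[\tau_t|\mathcal G]$ and $m_t'=\mathbb E[\tau_t|\mathcal G,O]$. For any grid making $t$ good,
$$\mathbb E\,m_t'^{\,2}=\mathbb E\,m_t^2+\mathbb E(m'_t-m_t)^2,\qquad \mathbb E\,m_t^2\le q_A(d).$$
By Pinsker's inequality, $\mathbb E(m'_t-m_t)^2$ is at most twice the information that $O$ gives about the segment containing $A+t$. Each segment serves at most $\Lambda$ values of $t$, so these terms sum to at most $2\Lambda\ell\iota$. Each spin has at most $2C$ of the $\ell C$ sockets, so their socket average is at most $4\Lambda\iota$. Since $y_e$ is conditioned on less than $(\mathcal G,O)$, this proves (8).

Using $m'^4\le m^4+4|m'-m|$, the same argument gives
$$M_2(f(x))\le\mathbb E\big(m_A^{(d)}\big)^4+\frac{2d+a}{\Lambda}+8\sqrt{\Lambda\,\iota(x)}. \tag{9}$$

Optimising (8) over $d$ and $\Lambda$, we can write
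$$M_1(f(x))\le q+\omega(\iota(x)),$$
where $\omega$ is nondecreasing, depends only on the channel and $A$, and tends to zero with $\iota$. If $q_A(d)$ converges exponentially, the choice $\Lambda=\lceil\iota^{-1/2}\rceil$ with $d$ proportional to $\ln\Lambda$ gives $\omega(\iota)=O(\iota^{1/3})$.

### The fixed points

Let $(x,y)$ be an imperfect fixed point. Write $M_\nu=M_\nu(y)$, $\iota=\iota(x)$ and $\xi=M_1(x)=M_1^{k-1}<1$. Since $\iota(\Delta_1)=h_\ell$, substitution gives
$$D=\alpha-h_\ell+\iota-\alpha\sum_\nu\gamma_\nu\big[M_\nu^k+kM_\nu^{k-1}(1-M_\nu)\big]. \tag{10}$$

The Bhattacharyya parameter $Z(x)=\int\sqrt{1-m^2}\,dx$ is multiplicative over independent observations of a spin. Hence
$$\frac{1-\xi}{k}\le1-M_1\le Z(y)\le Z(x)^{c-1}\le(1-\xi)^{(c-1)/2}.$$
It follows that $\xi\le2\ln k/(c-3)$. As $c\ge hk-1$, this tends to zero with growing $k$. Choose $\iota_0>0$ with $\omega(\iota_0)\le(1-q)/2$, and distinguish two cases.

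*Case $\iota\ge\iota_0$.* The bracket in (10) equals $M_\nu^{k-1}[1+(k-1)(1-M_\nu)]$. Since $1-M_\nu\le-\ln M_\nu$ and $M_\nu^{k-1}\le\xi$, it is at most $\xi(1-\ln\xi)$. For all large $k$, independently of $\ell$ and $\alpha$, we obtain
$$D\ge\alpha-h_\ell+\iota_0/2. \tag{11}$$

*Case $\iota<\iota_0$.* Inserting the first inequality of (6) into (10) gives
$$D\ge\alpha(1-\varepsilon_k)-h_\ell. \tag{12}$$
Here $\varepsilon_k$ is the supremum of $\sum_\nu\gamma_\nu M_\nu^k$ over all fixed points in this case, for all $\ell$ and $\alpha$. We set it to zero if there are none. The second inequality of (6) gives $\iota\le kM_1^{k-1}$, so
$$M_1\le\frac{1+q}2,\qquad M_1\le q+\omega\big(kM_1^{k-1}\big). \tag{13}$$
The argument of $\omega$ is thus exponentially small in $k$. This has three consequences.

1. In all cases, $\varepsilon_k\le(q+o(1))^k$.
2. If $q=0$, property (d) turns (13) into $M_1\le{\rm const}\cdot k^{1/3}M_1^{(k-1)/3}$ with $M_1\le\frac12$. For large $k$ this forces $M_1=0$, so $\varepsilon_k=0$.
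3. If $q_A(d)$ converges exponentially and $\mathbb Em_A^4<q$, then $M_1^k\le(1+o(1))q^k$ by (13), and $M_2^k=o(q^k)$ by (9). Hence $\varepsilon_k\le(\gamma_1+o(1))q^k$.

Now fix a large $k$ and any rational $\alpha$ with $h/(1-\varepsilon_k)<\alpha<1$. Choose $\ell$ so that $h_\ell<\alpha(1-\varepsilon_k)$. By (11) and (12), $D$ is bounded below by a positive constant at all imperfect fixed points. Choose $w$ so that $C/w$ is smaller than this constant, and then take $L\gg w$. The rate can be made arbitrarily close to $1-h/(1-\varepsilon_k)$. A fixed number of iterations leaves an arbitrarily small fraction of the $\tau_t$ wrong.

### Removing the last errors

We finish with the flipping algorithm of Sipser and Spielman [20]. Consider a set $U$ of $t$ of the $n$ spins $\tau$, with $e(U)$ edges, and expose these edges one at a time. For small $t/n$, each edge meets a previously reached check with conditional probability at most $\kappa t/n$, where $\kappa$ does not depend on $N$. The probability that some set of size $t\le\beta n$ has at most $3e(U)/4$ neighbours is therefore at most
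$$\sum_{1\le t\le\beta n}\binom nt2^{(c+1)t}(\kappa t/n)^{ct/4}.$$
As $c\ge5$, this tends to zero for a small fixed $\beta>0$.

In the remaining graphs, a nonempty error set $U$ of size at most $\beta n$ has more than $e(U)/2$ checks joined to it by a single edge. These checks are violated, so some flip reduces the number of violated checks. Start from at most $\beta n/4$ errors and make such flips. The number of violated checks stays at most $(c+1)\beta n/4$, while a set of $\lfloor\beta n\rfloor$ errors would violate more than $c\lfloor\beta n\rfloor/2$. The error set therefore never reaches that size, and the algorithm ends at the true $\tau$. This determines $\sigma$.

The block error probability thus vanishes, with $O(n)$ arithmetic operations. We have shown that, for large $K$,
$$\delta(K)\le\frac{h\,\varepsilon_k}{1-\varepsilon_k},\qquad k=\lfloor K/|A|\rfloor. \tag{14}$$

## Results

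### The optimal gap

For the converse we follow Gallager's syndrome argument [6,8,10]. Consider any code with $\alpha n$ rows $A_j$, and let $\bar q$ be the mean of the $q_{A_j}$. By (3) and property (a),
$$H(\sigma_1^n|\rho_1^n,{\rm syndrome})\ge H(\sigma_1^n|\rho_1^n,s_0,s_n)-\sum_jH(\sigma_{A_j}|\rho_1^n,s_0,s_n)$$
$$\ge nh-2\log_2|\mathcal S|-\alpha n(1-\gamma_1\bar q).$$
Reliable decoding makes the left-hand side $o(n)$, by Fano's inequality. It therefore requires
$$\alpha-h\ge\gamma_1h\,\bar q-o(1). \tag{15}$$
Together with (14), this gives our main result.

**Theorem 1.** *For every channel satisfying the assumptions above,*
$$\delta(K)\ge\frac{h\,\theta^K}{2\ln2}\quad\text{for all }K,\qquad\lim_{K\to\infty}\delta(K)^{1/K}=\theta. \tag{16}$$
*Moreover, $\delta(K)=0$ for some finite $K$ if and only if $q_A=0$ for some pattern $A$. The achievability statements hold with linear-time decoding. The converse statements hold for every decoder, even if $K$ bounds only the mean row weight of a full-rank matrix.*

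*Proof.* After removing redundant rows, $\alpha-h=I_{\rm s}-R$. Since $q_A\ge\theta^{|A|}$, convexity gives $\bar q\ge\theta^K$, and (15) yields the lower bound. Eq. (14) and consequence 1 give $\limsup\delta(K)^{1/K}\le q_A^{1/|A|}$ for every $A$. This proves the limit.

If $q_A=0$, consequence 2 gives $\delta(K)=0$ for large $K$. Suppose instead that every $q_A$ is positive. Any sequence of patterns of size at most $2K$ has a subsequence of constant size in which each spacing is constant or diverges. By (b), the overlaps along that subsequence stay away from zero. Hence $\inf_{|A|\le2K}q_A>0$. At least half the rows have weight at most $2K$, so (15) gives $\delta(K)>0$. ∎

In the random $(C,K)$-regular ensemble of [2], the positions in almost every row are far apart. With a random coset, (b) and (15) show that reliable decoding of that ensemble requires
$$I_{\rm s}-(1-C/K)\ge\frac{h\,q_{\{0\}}^K}{2\ln 2}. \tag{17}$$
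Its gap is exponentially larger than the optimum whenever $\theta<q_{\{0\}}$.

### The Gilbert–Elliott channel

Let the states $G$ and $B$ have crossover probabilities $p_G<p_B$. Let $b,g\in(0,1)$ be the probabilities of the transitions $G\to B$ and $B\to G$, and let $\mu=1-b-g$ be the memory, as in [2]. Put $r_s=1-2p_s$ and $\bar r=\sum_s\pi(s)r_s$. By (c),
$$q_A=e_A^2,\qquad e_A=\mathbb E\prod_{t\in A}r_{s_t}.$$

**Theorem 2.** *Let $p_B<1/2$. If $\mu\ge0$, then*
$$\delta(K)=(1+o(1))\,\frac{h\,\bar r^{\,2K}}{2\ln2}.$$
*If $\mu<0$, then $\theta=\lambda^2<\bar r^{\,2}=q_{\{0\}}$, where $\lambda$ is the positive root of*
$$\lambda^2-[(1-b)r_G+(1-g)r_B]\,\lambda+\mu\,r_Gr_B=0. \tag{18}$$

*Proof.* Take an orthonormal basis $(1,\psi)$ of $L^2(\pi)$ with $\mathbb E\,r\psi\ge0$. In this basis $\mathcal W={\rm diag}(1,\mu)$. Multiplication by $r$ is a nonnegative matrix with upper-left entry $\bar r$.

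If $\mu\ge0$, all factors in the matrix product for $e_A$ are nonnegative, so $e_A\ge\bar r^{\,|A|}$. Thus $\theta=\bar r^{\,2}$, attained at $A=\{0\}$. For this pattern $\mathbb Em_A^4=\bar r^{\,4}<q_A$. Consequence 3 and (14) then match the lower bound in (16).

If $\mu<0$, then
$$\mathcal W^j=v_j\mathcal W+(1-v_j)\,{\rm Id},\qquad v_j=\frac{1-\mu^j}{1-\mu}\in(0,1].$$
Hence $e_A$ is an average of terms $\mathbb E\prod_{i=1}^{n'}r_{s_i}^{\,n_i}$ with $n_i\ge1$ and $\sum_in_i=|A|$. The number $\lambda$ is the Perron eigenvalue of the matrix $\mathcal W(s,s')r_{s'}$. With $\phi$ its positive right eigenvector, consider the Markov chain
$$Q(s,s')=\frac{\mathcal W(s,s')\,r_{s'}\,\phi(s')}{\lambda\,\phi(s)},$$
and let $\hat\pi$ be its stationary law. Its relative entropy per step with respect to $\mathcal W$ is $\eta=\mathbb E_{\hat\pi}\ln r-\ln\lambda\ge0$, in nats. Changing measure to this chain and applying Jensen's inequality,
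$$\ln\mathbb E\prod_ir_{s_i}^{\,n_i}\ge|A|\,\mathbb E_{\hat\pi}\ln r-(n'-1)\eta-D_{\rm KL}(\hat\pi\|\pi)\ge|A|\ln\lambda-D_{\rm KL}(\hat\pi\|\pi).$$
Applying this to many distant copies of $A$ removes the constant, so $e_A\ge\lambda^{|A|}$. Long runs of consecutive positions have $e_A^{1/|A|}\to\lambda$, which proves $\theta=\lambda^2$. Finally,
$$\lambda^2\le e_{\{0,1\}}=\bar r^{\,2}+\mu\,{\rm Var}(r)<\bar r^{\,2}.\qquad∎$$

With persistent memory, then, single-site patterns are optimal even in the leading constant. With oscillatory memory, checks built from runs reach a small gap with a degree lower by the asymptotic factor $\ln\lambda/\ln\bar r$ than random ensembles require. This factor is unbounded, since $\lambda\to0$ as $p_B\to1/2$ and $b\to1$, while $\bar r$ stays positive.

The proof also gives a bound for the asymmetric channels of [2]. Let $r_s$ be one minus the sum of the two flip probabilities in state $s$, and suppose both $r_s$ are positive. Cauchy–Schwarz gives $q_A\ge(\mathbb E\,\sigma_A\rho_A)^2=e_A^2$. Hence $\theta\ge\bar r^{\,2}$ for $\mu\ge0$, and $\theta\ge\lambda^2$ for $\mu<0$.

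### Capacity at finite degree

Theorem 1 shows that Gallager's obstruction can disappear on a channel with memory. Take the GEC with
$$p_G=0.05,\qquad p_B=0.65,\qquad b=g=5/8.$$
Then $\bar r=0.3$, ${\rm Var}(r)=0.36$ and $\mu=-1/4$, so $e_{\{0,1\}}=0$. Codes of one fixed degree, with checks made of adjacent pairs, achieve every rate below capacity. By (17), no random regular ensemble attains capacity on this channel.

For the symmetric Markov noise of [12], $q_{\{0\}}=0$. There, too, one fixed degree suffices for all rates below capacity, without punctured variables. Our degree depends on the channel and is not explicit, unlike those of [12].

Such channels are not isolated. Write the polynomial in (18) as $\lambda^2-T\lambda+\Omega$, now allowing $p_B>1/2$. The parameter region $T^2<4\Omega$ is open, and it contains the channels with $b=g>1/2$ and $r_G=-r_B$. In this region the Cayley–Hamilton recursion gives, for a run of length $n$,
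$$e_{\{1,\dots,n\}}=\Omega^{n/2}\,\frac{\cos(n\chi-\chi_0)}{\cos\chi_0},\qquad\cos\chi=\frac{T}{2\sqrt\Omega},$$
where $\chi_0\in(-\pi/2,\pi/2)$ is continuous in the parameters. The angle $\chi$ is not constant on any ball, because $T^2/\Omega$ is a nonconstant rational function. By the intermediate value theorem, every ball contains a zero of $e_{\{1,\dots,n\}}$ for large $n$. The channels with zero gap at finite degree are therefore dense in this region. They have Lebesgue measure zero, since each $e_A$ is a nonzero rational function.

With more states, these channels cannot be recognised at all.

**Theorem 3.** *No algorithm decides, given a 19-state additive-noise channel with rational probabilities, whether $\delta(K)=0$ for some $K$.*

*Proof.* Given two integer $9\times9$ matrices $X_1,X_2$, it is undecidable whether some nonempty product of them has upper-left entry zero [21]. Let $\mathbf e$ be the first unit row vector of $\mathbb Q^9$. On row vectors $(u_0,u_1,u_2)\in\mathbb Q\times\mathbb Q^9\times\mathbb Q^9$, define
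$$W_0:(u_0,u_1,u_2)\mapsto(u_0+u_2\mathbf e^{\sf T},\,0,\,u_1),$$
$$E_0:(u_0,u_1,u_2)\mapsto(0,\,u_0\mathbf e+u_1X_1+u_2X_2,\,0).$$
Start from $(1,0,0)$. Scan a pattern $A$, applying $E_0$ at its elements and $W_0$ at the other positions. Then read out $\zeta=u_0+(u_1+u_2)\mathbf e^{\sf T}$.

Split $A$ into clusters at every spacing larger than two. The readout is the product, over clusters, of $(X_{j_1}\cdots X_{j_p})_{11}$, where $j_1,\dots,j_p\in\{1,2\}$ are the spacings in the cluster. A singleton contributes $1$. So some pattern has readout zero exactly when some product of the matrices has upper-left entry zero.

We now make these maps stochastic, in the manner of [22]. In the coordinates $(\zeta,u_1,\epsilon u_2)$, the map $W_0$ fixes the first coordinate and acts on the others by a matrix of order $\epsilon$. Identify the first basis vector with the uniform law $\pi$ on 19 states, and the others with a fixed rational basis of the zero-sum vectors. Then $\zeta$ is the sum of the entries. The map $W_0$ becomes a matrix $\mathcal W=\mathbf 1\pi+O(\epsilon)$ with unit row sums and $\pi\mathcal W=\pi$. It is positive for small rational $\epsilon$.

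Let $E$ be $\epsilon'E_0$ in the same basis, with $\epsilon'>0$ rational and small enough that $|E|<\mathcal W$ entrywise. Define the noise by
$$P(z_t=\pm1,\,s_t=s'\,|\,s_{t-1}=s)=\tfrac12(\mathcal W\pm E)(s,s').$$
Then $\mathbb Ez_A$ is $\epsilon'^{\,|A|}$ times the readout of $A$. Positivity of the kernel gives $h>0$, and $\mathbb Ez_0\ne0$ gives $h<1$. Property (c) and Theorem 1 complete the reduction. ∎

## Conclusions

The cost of sparse checks on a finite-state channel is governed by the least predictable parities of its input. Their overlaps fix the exponent of the optimal gap, and they decide whether a finite degree is enough to close it. A coupled ensemble assembled from these parities attains the exponent with linear-time decoding. On channels with oscillatory memory it can beat the random ensembles of [2,4] even when those are decoded optimally.

Several questions remain. For asymmetric and intersymbol-interference channels, our results concern random cosets and the uniform-input rate, which can lie below the Shannon capacity. We have no closed form for $\theta$ on those channels. We have evaluated the leading constant of the gap for the persistent GEC only. It would also be useful to know the smallest degree at which the gap closes, and the block lengths needed to see the gain in practice.

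## References

[1] M. Mushkin and I. Bar-David, *IEEE Trans. Inf. Theory* **35** (1989) 1277.

[2] I. Neri and N. S. Skantzos, *Statistical mechanics of LDPC codes on channels with memory*, arXiv:0907.0775.

[3] A. Kavčić, X. Ma and M. Mitzenmacher, *IEEE Trans. Inf. Theory* **49** (2003) 1636.

[4] A. W. Eckford, F. R. Kschischang and S. Pasupathy, *IEEE Trans. Inf. Theory* **51** (2005) 3872.

[5] R. Mori and T. Tanaka, arXiv:1110.1930.

[6] R. G. Gallager, *Low-Density Parity-Check Codes* (MIT Press, 1963).

[7] D. Burshtein, M. Krivelevich, S. Litsyn and G. Miller, *IEEE Trans. Inf. Theory* **48** (2002) 2437.

[8] I. Sason and R. Urbanke, *IEEE Trans. Inf. Theory* **49** (2003) 1611.

[9] G. Wiechman and I. Sason, arXiv:cs/0505057.

[10] P. Grover and A. K. Chaturvedi, *IEEE Trans. Inf. Theory* **53** (2007) 794.

[11] M. Fukushima, T. Okazaki and K. Kasai, in *Proc. IEEE Int. Symp. Inf. Theory* (2015).

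[12] K. Kasai, *Spatially coupled MacKay–Neal codes on symmetric Markov noise: a reduction to BMS channels*, arXiv:2610.00227.

[13] H. D. Pfister, N. Kashyap, J.-F. Chamberland and G. Reeves, arXiv:2604.15295.

[14] K. R. Narayanan, *IEEE J. Sel. Areas Commun.* **19** (2001) 686.

[15] S. Kudekar, T. Richardson and R. Urbanke, *IEEE Trans. Inf. Theory* **59** (2013) 7761.

[16] S. Kudekar and K. Kasai, arXiv:1102.0406; P. S. Nguyen, A. Yedla, H. D. Pfister and K. R. Narayanan, arXiv:1107.3253.

[17] S. Kumar, A. J. Young, N. Macris and H. D. Pfister, *IEEE Trans. Inf. Theory* **60** (2014) 7389.

[18] T. Benoist, M. Fraas, Y. Pautrat and C. Pellegrini, *Probab. Theory Relat. Fields* **174** (2019) 307.

[19] T. Richardson and R. Urbanke, *Modern Coding Theory* (Cambridge University Press, 2008).

[20] M. Sipser and D. A. Spielman, *IEEE Trans. Inf. Theory* **42** (1996) 1710.

[21] J. Cassaigne, V. Halava, T. Harju and F. Nicolas, arXiv:1404.0644.

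[22] P. Turakainen, *Proc. Amer. Math. Soc.* **21** (1969) 303.
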